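\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Sharp bound on level repulsion in the scaling region of the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability $F(s)$ of a level spacing smaller than $s$ is bounded from below for the
three-dimensional Anderson model with box disorder, in the limit of infinite size.
For energies $|E|<W/2-\sqrt6$, which include the transition at the band center, we prove
without further assumptions that $F(s)\ge cs^2$ at small $s$. If the typical local density of
states vanishes as a power of the level broadening, as multifractal scaling predicts for the
whole critical region, we prove $F(s)\ge[\pi^2/12-o(1)]s^2$. This is the constant of the
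Gaussian orthogonal ensemble. Under that condition the initial slope of the critical spacing
distribution, and of both branches of its scaling function, is at least $\pi^2/6$.
\end{abstract}

\pacs{71.30.+h, 05.45.+b, 72.15.Rn}
\maketitle

The energy levels of a disordered conductor repel each other. Let $s$ be the distance between
neighboring levels in units of its mean $\Delta$. In a good metal with time-reversal symmetry
its distribution is expected to be that of the Gaussian orthogonal ensemble
(GOE)~\cite{Mehta},
\begin{equation}
P_{\rm GOE}(s)=\frac{\pi^2}{6}\,s+O(s^3).
\label{GOE}
\end{equation}
Strong disorder localizes the states~\cite{Anderson}, the repulsion is lost, and
\begin{equation}
P_P(s)=e^{-s}.
\end{equation}
In three dimensions the two regimes meet at a critical disorder $W_c$, where the correlation
length $\xi$ diverges with an exponent $\nu$.

Shklovskii {\it et al.}~\cite{Shklovskii} proposed that a third, size-independent distribution
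holds at $W_c$. Zharekeshev and Kramer~\cite{ZK} followed the small-$s$ part of $P(s)$
numerically in cubes of side $L\le28$. They found that it depends only on $L/\xi$, and
obtained $W_c=16.35$ and $\nu=1.45\pm0.08$. Transfer-matrix calculations have since given
$W_c=16.543$ and $\nu=1.572\pm0.003$~\cite{SO}. The critical distribution turned out to depend
on the boundary conditions~\cite{Braun}. In simulations it starts linearly, with a slope above
that of Eq.~(\ref{GOE})~\cite{Varga,ZK4}. Analytically the slope is known as an expansion in
the inverse conductance~\cite{KM,Mirlin}, which is not small at the transition. The
codimension argument of von Neumann and Wigner~\cite{vNW} explains the linear law, but does
not control its coefficient as $L\to\infty$.

Rigorous results cover the two ends of the crossover. Minami~\cite{Minami} proved Poisson
statistics in the localized regime, and an {\it upper} bound on the probability of close
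levels at every disorder. Extended states at weak disorder were recently reported in
Ref.~\cite{OpenAI}, and Yang and Yin~\cite{YY} obtained GOE statistics when the disorder
vanishes as a power of $L$. We know of no size-independent {\it lower} bound on the
probability of close levels at or near the transition. Even a gap in the critical $P(s)$ at
small $s$ has not been excluded.

In this paper we prove such a bound, with the GOE constant. It concerns the part of $P(s)$ on
which the scaling analysis of Ref.~\cite{ZK} rests, and it applies to every infinite-size
limit, whether or not one-parameter scaling holds. The method has two ingredients. Three site
energies can be tuned in exactly one way to produce a double level at a given energy. The
number of times that a close pair is counted by this procedure is the mean area of a triangle
inscribed in a circle, and this area is largest for GOE eigenvectors.

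The Hamiltonian is $H=A+V$ on a periodic cube of $N=L^3$ sites. Here $A$ is the
nearest-neighbor adjacency matrix, and the site energies $V_x$ are independent and uniform in
$[-\lambda,\lambda]$, $\lambda=W/2$. The levels $E_1<E_2<\dots$ are almost surely simple,
since the discriminant is a nonzero polynomial in $V$. The real normalized eigenvectors are
$\psi_n$, and $G(\zeta)=(H-\zeta)^{-1}$.

Consider any sequence of sizes $L\to\infty$. The disorder may vary with $L$, provided that it
has a finite positive limit; we write $W$ for both. Sequences with fixed $L/\xi$ are thus
included. For each $L$ choose an energy window $\mathcal I$ inside a fixed bounded set, with
$N|\mathcal I|\to\infty$, and let the mean density of states per site in the window,
$\rho_L$, tend to $\rho>0$. With $\Delta=1/(N\rho_L)$ put
\begin{equation}
F_L(s)=\frac{\langle\#\{n:E_n\in\mathcal I,\ E_{n+1}-E_n\le s\Delta\}\rangle}
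{\langle\#\{n:E_n\in\mathcal I\}\rangle}.
\end{equation}
Let $F$ be any right-continuous limit of $F_L$ along a subsequence. Then $F'=P$, and $1-F$ is
the integrated distribution $I(s)$ of Ref.~\cite{ZK}. Our results are the following.

(A) {\it If all windows lie in $|E|\le E_0$, where $E_0<W/2-\sqrt6$, then}
\begin{equation}
\liminf_{s\to0}F(s)/s^2>0.
\end{equation}

(B) {\it Suppose that there are $q,\beta\in(0,1)$ and $C$ such that, for all $L$ in the
sequence,}
\begin{equation}
\big\langle[\im G_{xx}(E+i\eta)]^q\big\rangle\le C\eta^\beta
\qquad(E\in\mathcal I,\ \ N^{-1}\le\eta\le1).
\label{MF}
\end{equation}
{\it Then}
\begin{equation}
\liminf_{s\to0}F(s)/s^2\ge\pi^2/12.
\label{sharp}
\end{equation}

For $W=16.5$, statement (A) covers $|E|<5.8$. It needs no information on the phase of the
system. Condition (\ref{MF}) says that the typical local density of states vanishes as a
power. It follows from exponential decay of the fractional moments of $G$~\cite{AM}, because
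$\im G_{xx}=\eta\sum_y|G_{xy}|^2$. At the critical point, and at fixed $L/\xi$ on either side
of it, it is the standard multifractal law~\cite{EM}. There it is supported by field theory
and simulations but has not been proved.

We use three known estimates~\cite{AW}, all of which remain valid if sites are deleted. The
first is Wegner's bound~\cite{Wegner},
\begin{equation}
\langle\#\{n:E_n\in J\}\rangle\le N|J|/W,\qquad\langle\im G_{xx}\rangle\le\pi/W.
\label{Weg}
\end{equation}
The second is the bound of Aizenman and Molchanov~\cite{AM}. For $\im\zeta\ge0$, averaging
over $V_w$ and $V_{w'}$ alone gives
\begin{equation}
\big\langle|G_{ww'}(\zeta)|^{1/2}\big\rangle_{V_w,V_{w'}}\le C.
\label{AM}
\end{equation}
The third is the Combes--Thomas bound~\cite{CT}: if $\zeta$ is at distance at least $m$ from
the spectrum, then $|G_{ww'}(\zeta)|\le C_me^{-c_m|w-w'|}$. From now on, unless variables are
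fixed explicitly, $\langle\cdot\rangle$ and $\Pr$ also include an average over $E$, uniform
in $\mathcal I$, and over a uniformly chosen ordered triple $X=(x,y,z)$ of distinct sites.
Constants $C,c$ never depend on $L$.

We begin with the geometry of a pair of levels. Attach to each site the plane vector
$\varphi_x=(\psi_n(x),\psi_{n+1}(x))$, and define
\begin{equation}
\Pi_n(x,y,z)=|\varphi_x\times\varphi_y|\,|\varphi_y\times\varphi_z|\,|\varphi_z\times\varphi_x|.
\end{equation}
This is the absolute determinant of the three vectors
$(\psi_n^2,\psi_{n+1}^2,\psi_n\psi_{n+1})$ taken at $x,y,z$. Orthonormality implies
\begin{equation}
\sum_{x,y}(\varphi_x\times\varphi_y)^2=2,\qquad
\sum_{x,y,z}\Pi_n(x,y,z)=\frac6\pi\,\mathcal A_n\quad\text{with}\quad0\le\mathcal A_n\le1.
\label{geom}
\end{equation}
The first relation is Lagrange's identity. For the second, write
$\varphi_x=\sqrt{2m_x}(\cos\theta_x,\sin\theta_x)$, so that $\sum_xm_x=1$. Then $\Pi_n$ is
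$4m_xm_ym_z$ times the area of the triangle with vertices
$e^{2i\theta_x},e^{2i\theta_y},e^{2i\theta_z}$. Let $\gamma(t)$, of period one, go once
counterclockwise around the unit circle and rest for a time $m_x$ at $e^{2i\theta_x}$. For
three cyclically ordered times the area is $\frac12\sum\im\overline{\gamma(t_i)}\gamma(t_{i+1})$.
Among three independent uniform times there are six ordered pairs, and a pair $(t,t+u)$ is
consecutive with probability $1-u$. In terms of the Fourier coefficients $c_k$ of $\gamma$,
the mean area is therefore
\begin{equation}
3\int_0^1\!du\,(1-u)\int_0^1\!dt\,\im\overline{\gamma(t)}\gamma(t+u)
=\frac3{2\pi}\sum_{k\ne0}\frac{|c_k|^2}{k}.
\label{area}
\end{equation}
The last sum is $\mathcal A_n$, and it is at most $\sum_k|c_k|^2=1$. The value one
corresponds to uniformly distributed angles, as for large GOE matrices. This is the Fourier
argument of Hurwitz's proof of the isoperimetric inequality~\cite{Hurwitz}.

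Next we reduce $H$ to a set $X$ of sites. Let $H^X$ be $H$ with $X$ deleted, with levels
$E_j'$ and resolvent $G^X$. The block of $G$ on $X$ is $G_X=M^{-1}$, where
$M(\zeta)=V_X-\Lambda(\zeta)$ and
\begin{equation}
\Lambda(\zeta)=\zeta-A_{XX}+A_{XX^c}G^X(\zeta)A_{X^cX}
=\zeta-A_{XX}+\sum_j\frac{r_jr_j^T}{E_j'-\zeta}.
\label{Schur}
\end{equation}
The vectors $r_j$ are real, and $\Lambda$ does not depend on $V_X$. The number of levels of
$H$ below $E$ equals that of $H^X$ plus the number of negative eigenvalues of $M(E)$. A null
vector $w$ of $M(E)$ extends to an eigenvector of $H$ with squared norm $w^TQ(E)w$, where
$Q=d\Lambda/dE$. For a triple, the off-diagonal elements of $\Lambda(E)$ are almost surely
nonzero, as shown below. Hence $M(E)$ has rank one, and $E$ is a double level, exactly when
$V_X=(b_x,b_y,b_z)$, with
\begin{equation}
b_x=\Lambda_{xx}-\Lambda_{xy}\Lambda_{xz}/\Lambda_{yz}\qquad\text{and cyclically}.
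\end{equation}
That close levels come from the neighborhoods of such conical points is an old
idea~\cite{BW,WA}. What has to be shown is that the points lie inside the range of the
disorder, and that their neighborhoods do not shrink as $L\to\infty$.

Both (A) and (B) follow from one inequality, which assumes that $\Lambda$ can sometimes be
predicted from local data. Fix $0<8\epsilon\le\kappa\le\lambda$, $\epsilon<1/2$, and an
integer $R\ge1$. Let $B_x$ be the cube of radius $R$ about $x$, with $x$ removed. Let
$a_x\in\mathbb R$ and $g_x\in\{0,1\}$ be translates of functions of $E$ and of the site
energies in $B_x$, such that $|a_x|\le\lambda-\kappa$ whenever $g_x=1$. Put $g=g_xg_yg_z$ if
the three sites are more than $2R+2$ apart in the maximum norm, and $g=0$ otherwise. For
$S\ge1$ call a triple {\it predictable} if $g=1$ and
\begin{equation}
\|\Lambda(\zeta)-\diag(a_x,a_y,a_z)\|\le\epsilon\qquad\text{for }\zeta=E\text{ and }\zeta=E+iS/N.
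\label{pred}
\end{equation}
Passing to a subsequence, let $\mu=\lim\langle g\rangle$. Let $\delta$ be an upper bound,
valid for every fixed $S$, on the $\limsup$ as $L\to\infty$ of the probability that $g=1$ and
(\ref{pred}) fails. We shall prove
\begin{equation}
\liminf_{s\to0}\frac{F(s)}{s^2}\ge\frac{\pi^2}{12}\,\frac1{(W\rho)^3}
\left[\mu\left(1-\frac{C_\kappa}{\ln(1/\epsilon)}\right)-4\delta\right],
\label{main}
\end{equation}
where $C_\kappa$ depends only on $\kappa$ and $W$.

The first step is to show that $b_x$ is usually close to $a_x$. This is where the dimension
enters. Let $\tilde\Lambda$ be the matrix (\ref{Schur}) of the pair $\{y,z\}$ at the energy
$E$. Eliminating $x$ from $M$ gives
\begin{equation}
\tilde\Lambda_{yz}=\Lambda_{yz}\,\frac{V_x-b_x}{V_x-\Lambda_{xx}}.
\label{zero}
\end{equation}
We claim that $\Phi=\ln|\tilde\Lambda_{yz}|$ satisfies, for fixed $E,y,z$,
\begin{equation}
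\langle\Phi^2\rangle^{1/2}\le CL\ln L.
\label{Phi}
\end{equation}
By (\ref{Weg}), the distance $d$ from $E$ to the spectrum of $H$ with any fixed set of sites
deleted obeys $\langle\ln^2(1+1/d)\rangle^{1/2}\le C\ln L$. Since
$|\tilde\Lambda_{yz}|\le C(1+1/d)$, this bounds the positive part of $\Phi$.

For the negative part take a shortest path from $y$ to $z$, and let $Z$ be the set of sites
adjacent to the path but not on it. Form the matrix $M$ of the path together with $Z$. It has
at most $CL$ rows. Up to sign, $\tilde\Lambda_{yz}=p/p'$, where $p$ is the $(y,z)$ cofactor
of this matrix and $p'$ is its determinant with $y$ and $z$ deleted. We have
$|p'|\le[C(1+1/d)]^{CL}$, which contributes $CL\ln L$. The polynomial $p$ is affine in each
$V_w$, $w\in Z$. The coefficient of $\prod_{w\in Z}V_w$ is the corner cofactor of $H-E$
restricted to the path. That matrix is tridiagonal with unit hopping, so the coefficient is
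$\pm1$. For any affine function $p_1V_w+p_0$ with $p_1\ne0$, the positive part of
$\ln|p_1/(p_1V_w+p_0)|$ has mean square at most $C$ over $V_w$. Applying this to the sites of
$Z$ one after another, with Minkowski's inequality, bounds the negative part of $\ln|p|$ by
$CL$ in root mean square. This proves (\ref{Phi}). The same argument with $x$ deleted shows
that $\Lambda_{yz}\ne0$ almost surely.

When $g_x=1$, define on $[-\lambda,\lambda]$ a function of zero integral and its potential,
\begin{equation}
\chi_x(v)=\frac{\mathbf 1\{|v-a_x|<\epsilon\}}{2\epsilon}-\frac1W,\qquad
U_x(b)=-\int_{-\lambda}^{\lambda}\chi_x(v)\ln|v-b|\,dv.
\end{equation}
Keep $E,y,z$ fixed. The variable $Wg\chi_x(V_x)$ has zero mean over $V_x$, and two such
variables are uncorrelated when their sites are more than $R$ apart. Their sum over $x$ thus
has mean square at most $C_{\epsilon,R}N$. By (\ref{zero}), the mean of
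$Wg\chi_x(V_x)\Phi$ equals that of $g[U_x(\Lambda_{xx})-U_x(b_x)]$. The Schwarz inequality and
(\ref{Phi}) give, after averaging over the triple and over $E$,
\begin{equation}
\big|\langle g\,[U_x(\Lambda_{xx})-U_x(b_x)]\rangle\big|
\le C_{\epsilon,R}\,\frac{L\ln L}{L^{3/2}}\longrightarrow0.
\label{Harris}
\end{equation}
Estimates of this type underlie the Harris criterion~\cite{CCFS}. Logarithmic potentials were
used to study the fluctuations of $\ln|G|$ on strips in Ref.~\cite{BGV}.

Put $\ell=\ln(1/\epsilon)$. Direct integration shows that $-C\le U_x(b)\le\ell+C$ for all
real $b$. Moreover $U_x(b)\ge\ell-C$ if $|b-a_x|\le\epsilon$, and $U_x(b)\le C_\kappa$ if
$|b-a_x|>\kappa/2$. Let $f=\Pr\{g=1,\ |b_x-a_x|>\kappa/2\}$. Up to terms that vanish as
$L\to\infty$,
\begin{equation}
\langle gU_x(\Lambda_{xx})\rangle\ge\ell(\mu-\delta)-C\mu,\qquad
\langle gU_x(b_x)\rangle\le\ell(\mu-f)+C_\kappa\mu.
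\end{equation}
Comparison with (\ref{Harris}) yields
\begin{equation}
\limsup_{L\to\infty}f\le\delta+C_\kappa\mu/\ell,
\label{f}
\end{equation}
and the same holds for $y$ and $z$.

The second step is to bring $M$ to a form whose parameters are bounded independently of $L$.
Put $\eta=S/N$, $\zeta=E+i\eta$, and
\begin{equation}
D_i=\frac{\im\Lambda_{ii}(\zeta)}{\eta},\qquad
\varrho_{ij}=\frac{|\Lambda_{ij}(\zeta)|}{\eta\sqrt{D_iD_j}}\qquad(i,j\in X,\ i\ne j).
\end{equation}
If the site $z$ is deleted, the resolvent element between $x$ and $y$ is
\begin{equation}
G^{\{z\}}_{xy}=\frac{\Lambda_{xy}}{(V_x-\Lambda_{xx})(V_y-\Lambda_{yy})-\Lambda_{xy}^2}.
\end{equation}
For a predictable triple we can choose $l_x,l_y$ with $\eta D_i\le l_i\le\epsilon$ and
$l_xl_y=\max(\eta^2D_xD_y,|\Lambda_{xy}(\zeta)|^2)$. The rectangle
$|V_i-\re\Lambda_{ii}(\zeta)|\le l_i$ lies in the range of the disorder, and on it the
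denominator is at most $3l_xl_y$ in modulus. The mean of $|G^{\{z\}}_{xy}|^2$ over $V_x,V_y$
is therefore at least $(4/9W^2)\min(1,\varrho_{xy}^2)$. On the other hand,
$\sum_y|G^{\{z\}}_{xy}|^2=\im G^{\{z\}}_{xx}/\eta$ and (\ref{Weg}) give
$\langle|G^{\{z\}}_{xy}|^2\rangle\le C/S$. Thus a triple is predictable and has some
$\varrho_{ij}>1/4$ with probability at most $C/S$.

Call a predictable triple {\it regular} if all $\varrho_{ij}\le1/4$, all
$|b_i-a_i|\le\kappa/2$, and $H^X$ has no level within $1/(SN)$ of $E$. Regularity does not
depend on $V_X$. By (\ref{Weg}) and (\ref{f}), with a new $C_\kappa$,
\begin{equation}
\theta\equiv\liminf_{L\to\infty}\Pr\{\text{regular}\}\ge\mu(1-C_\kappa/\ell)-4\delta-C/S.
\label{theta}
\end{equation}
With $D=\diag(D_i)$, define
\begin{equation}
\mathcal M(e)=ND^{-1/2}M(E+e/N)D^{-1/2},\qquad\mathcal Q=-\frac{d\mathcal M}{de},\qquad
\tau_{ij}=-\mathcal M_{ij}(0)\quad(i\ne j).
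\end{equation}
For a regular triple $D/2\le\im\Lambda(\zeta)/\eta\le3D/2$. Comparing the terms of
(\ref{Schur}) at $E$ and at $\zeta$, we find
$\im\Lambda(\zeta)/\eta\le Q(E)\le(1+S^4)\im\Lambda(\zeta)/\eta$ and
$|\Lambda_{ij}(E)-\Lambda_{ij}(\zeta)|\le\eta\sqrt{Q_{ii}Q_{jj}}$. Consequently, with $K$
depending only on $S$,
\begin{equation}
\tfrac12\le\mathcal Q(0)\le K,\qquad|\tau_{ij}|\le K,\qquad D_i/N\le\epsilon,\qquad
\|\mathcal Q(e)-\mathcal Q(0)\|\le K|e|\quad\Big(|e|\le\frac1{2S}\Big).
\label{compact}
\end{equation}
A null vector $w$ of $\mathcal M(e)$ with $w^T\mathcal Q(e)w=1$ corresponds to a normalized
eigenvector of $H$ with components $w_i/\sqrt{D_i}$ on $X$.

The third step is the integration over $V_X$. For $\omega=\sigma/N$ let $Y$ be the set of $n$
with $E\le E_n\le E+\omega$ and $E_{n+1}-E_n\le\omega$. Suppose first that the triple is
regular and all $|\tau_{ij}|\ge t>0$. We claim that, for $\sigma\le\sigma_0(S,t)$,
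\begin{equation}
\int_{[-\lambda,\lambda]^3}dV_X\sum_{n\in Y}\Pi_n(x,y,z)\ge\frac\pi2\,\omega^3(1-C_{S,t}\,\sigma).
\label{three}
\end{equation}
In the proof all constants depend only on $S$ and $t$. Write $V_i=b_i+v_iD_i/N$, which is
inside the allowed range for $|v_i|\le1$. Then
\begin{equation}
\mathcal M(e)=\pm uu^T+\diag(v_i)-e\mathcal Q(0)+O(e^2),\qquad
u_i^2=|\tau_{ij}\tau_{ik}/\tau_{jk}|.
\end{equation}
The $|u_i|$ are bounded above and away from zero. Choose a basis $f_1,f_2$ of the plane
$u^\perp$ that is orthonormal for $\mathcal Q(0)$, and put $p_i=(f_1(i),f_2(i))^T$ and
$h=\sum_iv_ip_ip_i^T$. The linear map $v\mapsto(h_{11},h_{22},h_{12})$ has absolute
determinant $\Pi^0=\prod_{i<j}|p_i\times p_j|$. Since
$|p_i\times p_j|=|f_1\times f_2|\,|u_k|/|u|$, this map and its inverse are bounded.

Let $h=O(\sigma)$, so that $v=O(\sigma)$, and let $|e|\le3\sigma$. In the basis $f_1,f_2,u$
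the last diagonal element of $\mathcal M(e)$ is $\pm|u|^4+O(\sigma)$, and the rest of the
last row is $O(\sigma)$. Eliminating $u$ leaves $h-e+O(\sigma^2)$. Suppose that the
eigenvalues $e_1<e_2$ of $h$ satisfy
\begin{equation}
C\sigma^2\le e_1\le\sigma-C\sigma^2,\qquad e_2-e_1\le\sigma-C\sigma^2,
\label{region}
\end{equation}
with $C$ sufficiently large. Counting negative eigenvalues shows that $H$ has exactly two
levels with $|e|\le3\sigma$, located at $e_{1,2}+O(\sigma^2)$. They form a pair $n\in Y$.
Their null vectors $w,w'$ are within $O(\sigma)$ of $u^\perp$. Subtracting the two null
equations shows that they are orthogonal for the mean of $\mathcal Q$ between the two levels.
They are thus within $O(\sigma)$ of an orthonormal basis of $u^\perp$. As $\Pi^0$ is the same
for all such bases, $\Pi_n=\Pi^0[1+O(\sigma)]/(D_xD_yD_z)$ and
\begin{equation}
\Pi_n\,dV_X=[1+O(\sigma)]\,N^{-3}\,dh_{11}\,dh_{22}\,dh_{12}.
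\end{equation}
In terms of the eigenvalues and the rotation angle $\phi\in[0,\pi)$, the volume element is
$(e_2-e_1)\,de_1\,de_2\,d\phi$. The region (\ref{region}) has volume
$\frac\pi2\sigma^3[1+O(\sigma)]$, and (\ref{three}) follows.

If one of the couplings $\tau_{ij}$ is small, two sites already suffice, and close levels are
much more frequent. For a regular triple with $|\tau_{xy}|\le\sigma/144$ and
$\sigma\le\sigma_0(S)$ we claim
\begin{equation}
\int_{[-\lambda,\lambda]^3}dV_X\sum_{n\in Y}(\varphi_x\times\varphi_y)^2\ge c_S\,\omega^2.
\label{two}
\end{equation}
The weight on the left is the one behind Minami's estimate~\cite{Minami}. Restrict $V_z$ to
$|V_z-a_z|\ge\lambda/2$, a set of length at least $\lambda$. Then
$|V_z-\Lambda_{zz}(E)|\ge\lambda/3$, and $|\mathcal M_{zz}(e)|\ge1$ for $0\le e\le\sigma$. Let
$k(e)$ be the $2\times2$ matrix left after eliminating $z$ from $\mathcal M(e)$. As in
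(\ref{zero}),
\begin{equation}
k_{xy}(0)=-\tau_{xy}\,\frac{V_z-b_z}{V_z-\Lambda_{zz}},\qquad
k_{ii}(0)=\frac N{D_i}\left(V_i-\Lambda_{ii}-\frac{\Lambda_{iz}^2}{V_z-\Lambda_{zz}}\right).
\end{equation}
Hence $|k_{xy}(0)|\le\sigma/24$, and $k_{ii}(0)$ vanishes at a value of $V_i$ within
$2\epsilon$ of $a_i$. We may therefore let both $k_{ii}(0)$ run through
$[\sigma/12,\sigma/6]$. This covers an area $D_xD_y\omega^2/144$ in $(V_x,V_y)$, on which
$\sigma/24\le k(0)\le5\sigma/24$.

The form $-dk/de$ is $\mathcal Q(e)$ evaluated on the vectors with third component
$-(\mathcal M_{zx}w_x+\mathcal M_{zy}w_y)/\mathcal M_{zz}$. By (\ref{compact}) it lies between
$1/4$ and a constant $K'(S)$. Thus $k(0)>0>k(\sigma)$, and $H$ has exactly two levels in
$(E,E+\omega)$. Their null vectors have squared length at least $1/K'$ and are orthogonal for
a form lying between $1/4$ and $K'$. It follows that
$(\varphi_x\times\varphi_y)^2\ge c_S/(D_xD_y)$, which gives (\ref{two}).

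We now combine the estimates. Take $\omega=s\Delta$, so that $\sigma=s/\rho_L$. Each spacing
contributes to $Y$ for a range of $E$ of length at most $\omega$. Using (\ref{Weg}) at the
upper end of the window, we get
\begin{equation}
\limsup_{L\to\infty}\langle\#Y\rangle\le sF(s).
\label{Y}
\end{equation}
The first relation in (\ref{geom}), together with (\ref{two}) and (\ref{Y}), shows that for
small $s$
\begin{equation}
\limsup_{L\to\infty}\Pr\{\text{regular},\ \min|\tau_{ij}|\le\sigma/144\}\le C_S\,F(s)/s.
\label{atom}
\end{equation}
If $\liminf_{s\to0}F(s)/s>0$, then (\ref{main}) is trivial. Otherwise (\ref{atom}) provides,
for every $\delta'>0$, a number $t>0$ such that regular triples with $\min|\tau_{ij}|<t$ have
limiting probability at most $\delta'$. To the other regular triples we apply (\ref{three}).
The second relation in (\ref{geom}) gives, for all sufficiently small $s$,
\begin{equation}
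\frac6\pi\,sF(s)\ge\frac6\pi\limsup_{L\to\infty}\Big\langle\sum_{n\in Y}\mathcal A_n\Big\rangle
\ge\frac{\theta-\delta'}{W^3}\,\frac\pi2\left(\frac s\rho\right)^3(1-C_{S,t}\,s).
\label{final}
\end{equation}
Letting $s\to0$, then $\delta'\to0$, and then $S\to\infty$ in (\ref{theta}) proves
(\ref{main}).

It remains to construct the local data. We need two identities. First, let $\Lambda_x$ denote
(\ref{Schur}) for the single site $x$. The levels seen at $x$ solve $\Lambda_x(E_n)=V_x$ and
have weight $\psi_n(x)^2=1/\Lambda_x'(E_n)$. Integration over $V_x$ gives
\begin{equation}
W\rho_L=\Pr\{|\Lambda_x(E)|<\lambda\}.
\label{DOS}
\end{equation}
Second, let $n_x$ be the indicator vector of the six neighbors of $x$, and put
$\Lambda_x^{\rm loc}(\zeta)=\zeta+n_x^T(H_{B_x}-\zeta)^{-1}n_x$, where $H_{B_x}$ is the
restriction of $H$ to $B_x$. Let $X$ be a single site or a triple with distances above
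$2R+2$. Let $B$ be the union of the sets $B_i$, $i\in X$, and let $T$ be the hopping from $B$
to the sites outside $B\cup X$. Block inversion gives
\begin{equation}
\Lambda_{ij}(\zeta)-\delta_{ij}\Lambda_i^{\rm loc}(\zeta)
=n_i^T(H_B-\zeta)^{-1}\,T\,G^X(\zeta)\,T^T(H_B-\zeta)^{-1}n_j.
\label{loc}
\end{equation}
Fix the site energies in $B$, and suppose that $\zeta$ is at distance at least $m$ from the
spectrum of $H_B$. The right side has at most $CR^4$ terms, and $G^X$ appears in them only
between sites outside $B$. By the Combes--Thomas bound and (\ref{AM}), the mean square root of
its modulus is at most $C_mR^4e^{-c_mR}$, uniformly in $L$.

To prove (A), choose $\sqrt6<m<\lambda-E_0$. Let $g_x=1$ if $\Theta_w(V_w-E)\ge m$ for all
$w\in B_x$, where $\Theta_w=\pm1$ is the checkerboard sign of $w-x$. For fixed $R$ this event
has probability bounded away from zero, so $\mu>0$. The matrix $\Theta A$ is antisymmetric on
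$B_x$. Hence $\psi^T\Theta(H_{B_x}-E)\psi\ge m\|\psi\|^2$ for real $\psi$, and $H_{B_x}$ has
no level closer than $m$ to $E$. On this event put $a_x=\Lambda_x^{\rm loc}(E)$. Then
$|a_x|\le E_0+6/m\le\lambda-\kappa$, with $\kappa>0$ independent of $R$. Also
$|\Lambda_x^{\rm loc}(E+iS/N)-a_x|\le(1+6/m^2)S/N\to0$. Choose $\epsilon$ so that
$C_\kappa/\ln(1/\epsilon)\le1/4$. By (\ref{loc}) and Markov's inequality, conditioned on
$g=1$, we can then choose $R$ so large that $\delta\le\mu/8$. The bracket in (\ref{main}) is
at least $\mu/4$, which proves (A). The same estimate for one site, inserted in (\ref{DOS}),
shows that $\rho_L$ is automatically bounded away from zero in this case.

To prove (B), we show that $\Lambda$ hardly changes between the real axis and
$\zeta_0=E+i\eta_0$ when $\eta_0$ is small and fixed. The spectral representation gives
$\|\partial_\eta G_X\|\le\tr\im G_X/\eta$, and the right side decreases with $\eta$. Thus
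\begin{equation}
\|G_X(E+i\eta')-G_X(E+i\eta)\|\le\tr\im G_X(E+i\eta)\qquad(\eta\le\eta'\le2\eta).
\end{equation}
Summing $q$th powers over dyadic scales and using (\ref{MF}), we obtain
$\langle\|G_X(E+i\eta)-G_X(\zeta_0)\|^q\rangle\le C\eta_0^\beta$ for
$N^{-1}\le\eta\le\eta_0$. The real axis is reached by
\begin{equation}
\|G_X(E)-G_X(E+i/N)\|\le\Big(1+\frac1{Nd}\Big)\tr\im G_X(E+i/N),
\end{equation}
where $d$ is the distance from $E$ to the spectrum of $H$. By (\ref{Weg}) and (\ref{MF}) the
right side tends to zero in probability. By (\ref{AM}), $\langle\|M\|^{1/2}\rangle\le C$.
Finally,
\begin{equation}
\Lambda(\zeta)-\Lambda(\zeta_0)=M(\zeta)[G_X(\zeta)-G_X(\zeta_0)]M(\zeta_0),\qquad
\im\Lambda=M^\dagger(\im G_X)M.
\end{equation}
For $\zeta=E$ and $\zeta=E+iS/N$, the matrices $\Lambda(\zeta)-\Lambda(\zeta_0)$ and
$\im\Lambda(\zeta_0)$ therefore tend to zero in probability when first $L\to\infty$ and then
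$\eta_0\to0$, at a rate in $\eta_0$ that does not depend on $S$.

Put $a_x=\re\Lambda_x^{\rm loc}(\zeta_0)$, and let $g_x=1$ if $|a_x|\le\lambda-\kappa$. Given
$\epsilon$, choose $\eta_0$ small and then $R$ large, using (\ref{loc}) with $m=\eta_0$. This
achieves $\delta\le\epsilon$, and also $\Pr\{|\Lambda_x(E)-a_x|>\epsilon\}\le\epsilon$ for
large $L$.

To estimate $\mu$ we must exclude that $\Lambda_x$ concentrates at $\pm\lambda$. Freeze $V_x$
at $v=\pm\lambda$, so that $G_{xx}=1/(v-\Lambda_x)$. For a neighbor $y$ write
$(H-E)\mathbf e_y=\mathbf e_x+\mathbf u$, where $\mathbf e_x,\mathbf e_y$ are the site
vectors. The vector $\mathbf u$ is bounded and is supported on $y$ and its other five
neighbors. Then $G_{xx}=E-V_y+\mathbf u^TG\mathbf u$, and (\ref{AM}) bounds
$\langle|G_{xx}|^{1/2}\rangle$ without averaging over $V_x$. Hence
$\Pr\{|\Lambda_x-v|\le2\kappa\}\le C\sqrt\kappa$. With (\ref{DOS}) this gives
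$\langle g_x\rangle\ge W\rho_L-C\sqrt\kappa$. At fixed $E$ the variables $g_x,g_y,g_z$ of a
well separated triple are independent and have the same mean. Jensen's inequality for the
average over $E$ yields $\mu\ge(W\rho-C\sqrt\kappa)^3$ for small $\kappa$. Letting
$\epsilon\to0$ and then $\kappa\to0$ in (\ref{main}) proves (B).

We can now compare with the numerical picture. If $P(s)\simeq P'(0)s$, then (\ref{sharp}) says
that $P'(0)\ge\pi^2/6$, the slope of Eq.~(\ref{GOE}). Scaling theory predicts that the
metallic branch approaches the GOE as $L/\xi\to\infty$, and in that case the constant cannot
be improved. The bound agrees with the enhanced critical slopes of Refs.~\cite{Varga,ZK4}, and
with the sign of the perturbative correction in the metal~\cite{KM}. It also fixes the sign of
the scaling variable $J=(I-I_W)/(I_P-I_W)$ of Ref.~\cite{ZK} at small $s$. Here
$I_W=e^{-\pi s^2/4}$ and $I_P=e^{-s}$, and (\ref{sharp}) gives
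$\liminf_{s\to0}J(s)/s\ge\pi^2/12-\pi/4>0$.

The proof identifies a source of the enhancement. The second inequality in (\ref{final})
bounds the number of spacings weighted by $\mathcal A_n$. Let $F^{\mathcal A}$ be a limit of
the correspondingly weighted $F_L$, and let
$\bar{\mathcal A}=\liminf_{s\to0}F^{\mathcal A}(s)/F(s)$. If (\ref{MF}) holds and the slope is
finite, then
\begin{equation}
P'(0)\ge\frac{\pi^2}{6\,\bar{\mathcal A}}.
\end{equation}
By (\ref{area}), the GOE slope can be attained only if the angles $\theta_x$ of close pairs
of eigenvectors are uniformly distributed, with weights $m_x$. Any limiting anisotropy raises
the slope.

In conclusion, we have bounded the small-$s$ part of the level spacing distribution of the
three-dimensional Anderson model from below, in the limit of infinite size. For
$|E|<W/2-\sqrt6$ the repulsion is never stronger than linear, in either phase or at the
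transition. Wherever the multifractal law (\ref{MF}) holds, it is never stronger than in the
GOE. The constant in the first statement is very small, and the second depends on (\ref{MF}).
Both are asymptotic in $s$, so they do not bound $J$ at the value $s=0.473$ used in
Ref.~\cite{ZK}. We have not proved one-parameter scaling itself, and we give no new values of
$W_c$ or $\nu$. The results are exact constraints that the critical distribution and its
scaling function have to satisfy.

\begin{thebibliography}{99}
\bibitem{Mehta} M.~L. Mehta, {\it Random Matrices}, 3rd ed. (Elsevier, Amsterdam, 2004).
\bibitem{Anderson} P.~W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{Shklovskii} B.~I. Shklovskii, B. Shapiro, B.~R. Sears, P. Lambrianides, and
H.~B. Shore, Phys. Rev. B {\bf 47}, 11487 (1993).
\bibitem{ZK} I.~Kh. Zharekeshev and B. Kramer, Phys. Rev. B {\bf 51}, 17239 (1995).
\bibitem{SO} K. Slevin and T. Ohtsuki, J. Phys. Soc. Jpn. {\bf 87}, 094703 (2018).
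\bibitem{Braun} D. Braun, G. Montambaux, and M. Pascaud, Phys. Rev. Lett. {\bf 81}, 1062 (1998).
\bibitem{Varga} I. Varga, E. Hofstetter, M. Schreiber, and J. Pipek, Phys. Rev. B {\bf 52},
7783 (1995).
\bibitem{ZK4} I.~Kh. Zharekeshev and B. Kramer, arXiv:cond-mat/9810286, where the slopes in
three and four dimensions are compared.
\bibitem{KM} V.~E. Kravtsov and A.~D. Mirlin, JETP Lett. {\bf 60}, 656 (1994).
\bibitem{Mirlin} A.~D. Mirlin, Phys. Rep. {\bf 326}, 259 (2000).
\bibitem{vNW} J. von Neumann and E. Wigner, Phys. Z. {\bf 30}, 467 (1929).
\bibitem{Minami} N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).
\bibitem{OpenAI} OpenAI, {\it Absolutely continuous spectrum for weak-disorder Anderson models
in dimensions at least three}, preprint (2026).
\bibitem{YY} F. Yang and J. Yin, arXiv:2612.36895.
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
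\bibitem{EM} F. Evers and A.~D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).
\bibitem{AW} M. Aizenman and S. Warzel, {\it Random Operators} (American Mathematical
Society, Providence, 2015).
\bibitem{Wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{CT} J.~M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{Hurwitz} A. Hurwitz, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 19}, 357 (1902).
\bibitem{BW} M.~V. Berry and M. Wilkinson, Proc. R. Soc. London A {\bf 392}, 15 (1984).
\bibitem{WA} M. Wilkinson and E.~J. Austin, Phys. Rev. A {\bf 47}, 2601 (1993).
\bibitem{CCFS} J.~T. Chayes, L. Chayes, D.~S. Fisher, and T. Spencer, Phys. Rev. Lett.
{\bf 57}, 2999 (1986).
\bibitem{BGV} I. Binder, M. Goldstein, and M. Voda, J. Spectr. Theory {\bf 5}, 193 (2015).
\end{thebibliography}

\end{document}
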